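\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{bm,amsfonts,amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ca}{\mathcal}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the recursion for the non-symmetric wavefunctions of the Quantum Nonlinear Schr\"odinger Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vlaar proved that Gutkin's propagation operator turns multiplication by a plane wave in a new variable into an explicit creation operator, which therefore generates the non-symmetric wavefunctions of the quantum nonlinear Schr\"odinger model.
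We give a short, self-contained proof: the propagated function obeys a first-order equation in the new variable, and the creation operator is the terminating Picard series of that equation.
The identity holds on all continuous functions. As a consequence, so do the commutation relations among the creation operators, which confirms a conjecture of Vlaar.
\end{abstract}

\section{Introduction}

The quantum nonlinear Schr\"odinger (QNLS) model of Lieb and Liniger \cite{LiebLi} has the formal $N$-particle Hamiltonian
\[ H^\gamma_{(N)} = -\sum_{j=1}^N \partial_j^2 + 2\gamma \sum_{1\le j<k\le N} \delta(x_j-x_k), \qquad \gamma\in\R. \]
Its eigenfunctions can be constructed in two ways.
The quantum inverse scattering method \cite{Gutkin1988,Sklyanin} builds the symmetric ones by adding one particle at a time.
The Hecke algebra method \cite{EmsizOS,Gutkin1982,HeckmanOpdam} applies Gutkin's \emph{propagation operator} $P^\gamma_{(N)}$ to a plane wave, and produces the \emph{non-symmetric wavefunctions} $\psi_{\bm\lambda}$ of Komori and Hikami \cite{Hikami,KomoriHikami}.
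Vlaar \cite{Vlaar,VlaarThesis} connected the two methods. He wrote down \emph{non-symmetric creation operators} $b^\pm_\mu$, as sums of iterated integrals, and proved that
\begin{equation}\label{eqn:intro}
P^\gamma_{(N+1)}\,\hat e^\pm_\mu = b^\pm_\mu\, P^\gamma_{(N)},
\qquad\text{whence}\qquad
\psi_{\bm\lambda} = b^-_{\lambda_N}\cdots b^-_{\lambda_1}\psi_\emptyset = b^+_{\lambda_1}\cdots b^+_{\lambda_N}\psi_\emptyset .
\end{equation}
Here $\psi_\emptyset=1$, and $\hat e^\pm_\mu$ multiplies by $\e^{\ii\mu t}$, where $t$ is a new first ($+$) or last ($-$) variable.
These are Theorems 4.5 and 4.6 of \cite{Vlaar}.
For related comparisons between Hecke algebra and monodromy matrix constructions in lattice models, see Takeyama \cite{Takeyama} and Borodin and Wheeler \cite{BorodinWheeler}.

We know of two earlier proofs, both by Vlaar.
The one in \cite[App.~B]{Vlaar} expands both sides of the operator identity on each alcove and matches the terms through seven lemmas.
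The one in \cite[App.~B.2]{VlaarThesis}, summarized in \cite[Sect.~4.3]{Vlaar}, gives the recursion for $\psi_{\bm\lambda}$. It commutes $b^\pm_\mu$ with all $N+1$ Dunkl-type operators and then uses the uniqueness of their joint eigenfunctions.

Our observation is that \emph{one} Dunkl-type equation, the one in the new variable, is enough.
In integrated form it says that $u=P^\gamma_{(N+1)}\hat e^-_\mu f$ satisfies
\[ u=\hat e^-_\mu P^\gamma_{(N)}f+\gamma K_\mu u \]
for a nilpotent Volterra operator $K_\mu$. Iterating this equation produces the defining sum of $b^-_\mu$, term for term.
The Dunkl-type equation is known \cite{EmsizOS,Hikami}, and we reprove it in a few lines. Iteration of a Volterra equation is the classical way of constructing monodromy matrices, cf.\ \cite{Sklyanin}.
Our contribution is to combine the two into a proof of \eqref{eqn:intro}.

\subsection{Outline}

In Sect.~\ref{sec:2} we define the propagation operator and differentiate it in the last variable.
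In Sect.~\ref{sec:3} we identify $b^-_\mu$ with a geometric series and deduce \eqref{eqn:intro}. The whole argument consists of Lemmas \ref{lem:Dunkl} and \ref{lem:series} and the proof of Thm.~\ref{thm:main}.
Sect.~\ref{sec:commuting} contains an application, and Sect.~\ref{sec:4} a summary.
The classical fact on which the definition of $P^\gamma_{(N)}$ rests is proved in Appendix~\ref{sec:A}, so that no result from the QNLS literature has to be assumed.

\section{The propagation operator} \label{sec:2}

Fix $\gamma\in\R$ and $N\ge0$. The group $S_N$ acts on $\R^N$ by $(w\bm x)_{w(j)}=x_j$ and on functions by $(wf)(\bm x)=f(w^{-1}\bm x)$.
We write $s_{j\,k}$ for the transpositions, $s_j=s_{j\,j+1}$, and
\[ \R^N_{\ge}=\{\bm x\in\R^N \mid x_1\ge\dots\ge x_N\} \]
for the closed fundamental alcove. Functions are complex-valued.

\subsection{Integral-reflection operators}

For $1\le j<N$, the \emph{integral-reflection operator} \cite{Gutkin1982,GutkinSutherland} is $s_j^\gamma=s_j+\gamma I_j\in\End(\ca C(\R^N))$, where
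\begin{align*}
(I_jf)(\bm x)&=\int_0^{x_j-x_{j+1}} f\bigl(\bm x-y(\bm e_j-\bm e_{j+1})\bigr)\dd y\\
&=\int_{x_{j+1}}^{x_j} f(x_1,\dots,x_{j-1},\,y,\,x_j+x_{j+1}-y,\,x_{j+2},\dots,x_N)\dd y .
\end{align*}
It preserves smoothness, and differentiating the second integral gives
\begin{equation}\label{eqn:cross}
\partial_j s_j^\gamma=s_j^\gamma\partial_{j+1}+\gamma \qquad\text{on } \ca C^\infty(\R^N).
\end{equation}
The assignment $s_j\mapsto s_j^\gamma$ extends to a representation $w\mapsto w^\gamma$ of $S_N$ on $\ca C(\R^N)$; see \cite{EmsizOS,Gutkin1982} or Appendix~\ref{sec:A}.

\begin{defn}
The \emph{propagation operator} $P^\gamma_{(N)}\in\End(\ca C(\R^N))$ is given by
\begin{equation}\label{eqn:P}
(P^\gamma_{(N)}f)(\bm x)=(w^\gamma f)(w\bm x) \qquad\text{whenever } w\bm x\in\R^N_\ge .
\end{equation}
For $\bm\lambda\in\C^N$ the \emph{non-symmetric wavefunction} is $\psi_{\bm\lambda}=P^\gamma_{(N)}\e^{\ii\bm\lambda}$, where $\e^{\ii\bm\lambda}(\bm x)=\e^{\ii\sum_j\lambda_jx_j}$.
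\end{defn}

The choice of $w$ in \eqref{eqn:P} does not matter. Indeed, two choices give the same point $\bm z=w\bm x$ and differ on the left by a product of $s_j$ with $z_j=z_{j+1}$, and for such $j$ we have $(s_j^\gamma h)(\bm z)=h(\bm z)$ for all $h$.
In particular $P^\gamma_{(N)}f$ is continuous.

\subsection{The Dunkl-type equation in the last variable}

For $\bm x\in\R^N$ let $\bm x[k\mapsto y]$ be the vector obtained by replacing $x_k$ by $y$.
The next lemma is one component of the intertwining property of \cite{EmsizOS,Hikami}. Formula \eqref{eqn:commute} in its proof is a standard relation in the degenerate affine Hecke algebra \cite{Lusztig}.

\begin{lem}\label{lem:Dunkl}
Let $g\in\ca C^\infty(\R^{N+1})$ and $u=P^\gamma_{(N+1)}g$. For $\bm x\in\R^N$ and $t\notin\{x_1,\dots,x_N\}$ we have
\[ \partial_t u(\bm x,t)=(P^\gamma_{(N+1)}\partial_{N+1}g)(\bm x,t)+\gamma\sum_{k:\,x_k<t}u(\bm x[k\mapsto t],x_k). \]
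\end{lem}

\begin{proof}
We claim that for $w\in S_{N+1}$ and $m=w(N+1)$,
\begin{equation}\label{eqn:commute}
\partial_m w^\gamma=w^\gamma\partial_{N+1}+\gamma\sum_{k:\,w(k)>m}(w\,s_{k\,N+1})^\gamma .
\end{equation}
If $m=N+1$, then $w\in S_N$, so $w^\gamma$ does not involve the last variable and the claim is clear.
Otherwise put $v=s_mw$, so that $v(N+1)=m+1$. By \eqref{eqn:cross},
\[ \partial_mw^\gamma=s_m^\gamma\,\partial_{m+1}v^\gamma+\gamma v^\gamma . \]
By descending induction on $m$, the first term gives $w^\gamma\partial_{N+1}$ and the summands of \eqref{eqn:commute} with $w(k)>m+1$.
The second term is the remaining summand, because $v=w\,s_{k\,N+1}$ when $w(k)=m+1$.

Now let $\bm z=(\bm x,t)$ and choose $w$ with $w\bm z\in\R^{N+1}_\ge$. The same $w$ works for all nearby $t$.
The $m$-th coordinate of $w\bm z$ is $t$, and $w(k)>m$ precisely if $x_k<t$.
Apply \eqref{eqn:commute} to $g$ and evaluate at $w\bm z$.
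By \eqref{eqn:P}, the left-hand side is $\partial_tu(\bm x,t)$, the first term on the right is $(P^\gamma_{(N+1)}\partial_{N+1}g)(\bm z)$, and
\[ \bigl((w\,s_{k\,N+1})^\gamma g\bigr)(w\bm z)=u(s_{k\,N+1}\bm z)=u(\bm x[k\mapsto t],x_k). \qedhere \]
\end{proof}

\section{Non-symmetric creation operators} \label{sec:3}

\subsection{The operators $\hat e^\pm_{\mu;\bm i}$ and $b^\pm_\mu$}

Let $\bm i=(i_1,\dots,i_n)$ be a tuple of distinct elements of $\{1,\dots,N\}$.
We write $\bm x[\bm i\mapsto\bm y]$ for $\bm x$ with each $x_{i_m}$ replaced by $y_m$, and $\theta(\cdot)$ for the indicator of a condition.
The following is Vlaar's definition \cite[Sect.~4.2]{Vlaar}, with the new variable called $t$.

\begin{defn}
Let $\mu\in\C$. For $f\in\ca C(\R^N)$, $\bm x\in\R^N$ and $t\in\R$, put $x_{i_0}=x_{i_{n+1}}=t$ and
\begin{align*}
(\hat e^-_{\mu;\bm i}f)(\bm x,t)&=\e^{\ii\mu t}\,\theta(t>x_{i_1}>\dots>x_{i_n})
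\Biggl(\prod_{m=1}^n\int_{x_{i_m}}^{x_{i_{m-1}}}\dd y_m\,\e^{\ii\mu(x_{i_m}-y_m)}\Biggr)f(\bm x[\bm i\mapsto\bm y]),\\
(\hat e^+_{\mu;\bm i}f)(t,\bm x)&=\e^{\ii\mu t}\,\theta(x_{i_1}>\dots>x_{i_n}>t)
\Biggl(\prod_{m=1}^n\int_{x_{i_{m+1}}}^{x_{i_m}}\dd y_m\,\e^{\ii\mu(x_{i_m}-y_m)}\Biggr)f(\bm x[\bm i\mapsto\bm y]).
\end{align*}
The \emph{non-symmetric creation operators} are
\[ b^\pm_\mu=\sum_{n=0}^N\gamma^n\sum_{\bm i=(i_1,\dots,i_n)}\hat e^\pm_{\mu;\bm i}\in\Hom(\ca C(\R^N),\ca C(\R^{N+1})). \]
We abbreviate $\hat e^\pm_\mu=\hat e^\pm_{\mu;\emptyset}$, so that $(\hat e^-_\mu f)(\bm x,t)=(\hat e^+_\mu f)(t,\bm x)=\e^{\ii\mu t}f(\bm x)$.
\end{defn}

These functions are continuous, since the integrals vanish when one of the inequalities becomes an equality.
Moreover, for every $r>0$, each of the operators $w^\gamma$, $P^\gamma_{(N)}$, $\hat e^\pm_{\mu;\bm i}$ is bounded with respect to the supremum norms on the cubes $[-r,r]^N$ and $[-r,r]^{N+1}$.
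By the Weierstrass theorem, identities among them need only be checked on polynomials.

Define $K_\mu\in\End(\ca C(\R^{N+1}))$ by
\[ (K_\mu u)(\bm x,t)=\sum_{k:\,x_k<t}\int_{x_k}^t \e^{\ii\mu(t-y)}\,u(\bm x[k\mapsto y],x_k)\dd y . \]

\begin{lem}\label{lem:series}
We have $K_\mu^{N+1}=0$ and $b^-_\mu=\sum_{n=0}^N\gamma^nK_\mu^n\,\hat e^-_\mu=(1-\gamma K_\mu)^{-1}\hat e^-_\mu$.
\end{lem}

\begin{proof}
In the integral defining $K_\mu$ we have $y>x_k$. So the coordinates of $\bm x[k\mapsto y]$ that lie below the new last argument $x_k$ are just the original coordinates $x_l<x_k$.
Induction on $n$ therefore gives, with $x_{i_0}=t$,
\[ (K_\mu^nu)(\bm x,t)=\sum_{\bm i:\ t>x_{i_1}>\dots>x_{i_n}}
\Biggl(\prod_{m=1}^n\int_{x_{i_m}}^{x_{i_{m-1}}}\dd y_m\,\e^{\ii\mu(x_{i_{m-1}}-y_m)}\Biggr)u(\bm x[\bm i\mapsto\bm y],x_{i_n}). \]
For $n>N$ the sum is empty. For $u=\hat e^-_\mu f$ the last factor is $\e^{\ii\mu x_{i_n}}f(\bm x[\bm i\mapsto\bm y])$, and the summand is $(\hat e^-_{\mu;\bm i}f)(\bm x,t)$.
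\end{proof}

\subsection{Recursion of the $\psi_{\bm\lambda}$}

\begin{thm}\label{thm:main}
For $\mu\in\C$ and $\epsilon=\pm$ we have
\[ P^\gamma_{(N+1)}\,\hat e^\epsilon_\mu=b^\epsilon_\mu\,P^\gamma_{(N)}\in\Hom(\ca C(\R^N),\ca C(\R^{N+1})). \]
\end{thm}

\begin{proof}
Let $\epsilon=-$. We may take $f$ smooth. Put $u=P^\gamma_{(N+1)}\hat e^-_\mu f$ and fix $\bm x\in\R^N$.
If $t$ lies below all the $x_k$, then $(\bm x,t)$ is sorted by an element of $S_N$, so \eqref{eqn:P} gives
\[ \e^{-\ii\mu t}u(\bm x,t)=(P^\gamma_{(N)}f)(\bm x). \]
Since $\partial_{N+1}\hat e^-_\mu f=\ii\mu\,\hat e^-_\mu f$, Lemma~\ref{lem:Dunkl} gives, for all but finitely many $t$,
\[ \partial_t\bigl(\e^{-\ii\mu t}u(\bm x,t)\bigr)=\gamma\sum_{k:\,x_k<t}\e^{-\ii\mu t}u(\bm x[k\mapsto t],x_k). \]
As $u$ is continuous, we may integrate in $t$, and we obtain
\[ u=\hat e^-_\mu P^\gamma_{(N)}f+\gamma K_\mu u . \]
By Lemma~\ref{lem:series}, $u=b^-_\mu P^\gamma_{(N)}f$.

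The case $\epsilon=+$ is the mirror image. In each dimension $M$ let $(Rf)(x_1,\dots,x_M)=f(-x_M,\dots,-x_1)$.
The underlying orthogonal involution preserves $\R^M_\ge$ and sends $\bm e_j-\bm e_{j+1}$ to $\bm e_{M-j}-\bm e_{M-j+1}$.
Hence $Rs_jR=s_{M-j}$ and $Rs_j^\gamma R=s_{M-j}^\gamma$, so $R$ commutes with $P^\gamma_{(M)}$ by \eqref{eqn:P}.
Changing the signs of the integration variables shows that $R\,\hat e^-_{-\mu;\bm i}R=\hat e^+_{\mu;\bm i'}$, where $\bm i'=(N+1-i_n,\dots,N+1-i_1)$.
Thus conjugation by $R$ turns the identity for $\hat e^-_{-\mu}$, $b^-_{-\mu}$ into the identity for $\hat e^+_\mu$, $b^+_\mu$.
\end{proof}

Restricted to $\ca C^\infty(\R^N)$, this is \cite[Thm.~4.5]{Vlaar}. We now obtain \cite[Thm.~4.6]{Vlaar}.

\begin{thm}[Recursion for the non-symmetric wavefunctions]\label{thm:recursion}
For all $\bm\lambda\in\C^N$ and $\mu\in\C$ we have $\psi_{\bm\lambda,\mu}=b^-_\mu\psi_{\bm\lambda}$ and $\psi_{\mu,\bm\lambda}=b^+_\mu\psi_{\bm\lambda}$. Consequently
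\[ \psi_{\bm\lambda}=b^-_{\lambda_N}\cdots b^-_{\lambda_1}\psi_\emptyset=b^+_{\lambda_1}\cdots b^+_{\lambda_N}\psi_\emptyset . \]
\end{thm}

\begin{proof}
Apply Thm.~\ref{thm:main} to $\e^{\ii\bm\lambda}$, using $\hat e^-_\mu\e^{\ii\bm\lambda}=\e^{\ii(\bm\lambda,\mu)}$ and $\hat e^+_\mu\e^{\ii\bm\lambda}=\e^{\ii(\mu,\bm\lambda)}$.
\end{proof}

\subsection{Commuting the $b^\pm_\mu$ on continuous functions} \label{sec:commuting}

This subsection is an application, and plays no part in the proofs above.
In \cite[Sect.~4.4]{Vlaar} the commutation relations among the $b^\pm_\mu$ are proved on the span of the $\psi_{\bm\lambda}$. They are conjectured there for all continuous functions that are smooth on each alcove.
To settle this we use the invertibility of the propagation operator on continuous functions. This is known for affine root systems \cite[Sect.~3]{EmsizOS}, and we include a proof in the present setting.

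\begin{lem}\label{lem:bijective}
$P^\gamma_{(N)}$ is a bijection of $\ca C(\R^N)$.
\end{lem}

\begin{proof}
Let $Q=[-r,r]^N$. The operators $I_j$ and $P^\gamma_{(N)}$ act on $\ca C(Q)$, which we equip with the norm $\|f\|_a=\sup_Q\e^{-a|\bm x|^2}|f(\bm x)|$, $a>0$. Permutations are isometries.
For $y$ between $0$ and $d=x_j-x_{j+1}$ we have
\[ |\bm x-y(\bm e_j-\bm e_{j+1})|^2=|\bm x|^2-2y(d-y)\le|\bm x|^2-2\min\{y^2,(d-y)^2\}, \]
so $\|I_j\|_a\le2\int_0^\infty\e^{-2ay^2}\dd y$, which tends to $0$ as $a\to\infty$.
By \eqref{eqn:P}, $\|P^\gamma_{(N)}-1\|_a\le\max_w\|w^\gamma-w\|_a<1$ for large $a$.
Thus $P^\gamma_{(N)}$ is bijective on each $\ca C(Q)$. By uniqueness, the preimages of a function on different cubes agree on their overlaps, and so glue together.
\end{proof}

\begin{prop}\label{prop:commuting}
Let $\mu,\nu\in\C$ and $\epsilon=\pm$, and write $s^+=s_1$, $s^-=s_{N+1}\in S_{N+2}$. On all of $\ca C(\R^N)$ we have
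\[ [b^+_\mu,b^-_\nu]=0,\qquad
s^\epsilon b^\epsilon_\mu b^\epsilon_\nu-b^\epsilon_\nu b^\epsilon_\mu=\frac{-\epsilon\,\ii\gamma}{\mu-\nu}\,[b^\epsilon_\mu,b^\epsilon_\nu], \]
where the last expression is read as a limit if $\mu=\nu$.
\end{prop}

\begin{proof}
By continuity in $\nu$ we may assume $\mu\ne\nu$.
From \eqref{eqn:P} we have $wP^\gamma_{(N+2)}=P^\gamma_{(N+2)}w^\gamma$. By Thm.~\ref{thm:main} and Lemma~\ref{lem:bijective} it therefore suffices to prove the relations with $\hat e^\pm$ in place of $b^\pm$ and $(s^\epsilon)^\gamma$ in place of $s^\epsilon$.
The first is then obvious. The second involves only the two new variables, where it is the elementary integral
\[ s_1^\gamma\e^{\ii(\mu,\nu)}=\e^{\ii(\nu,\mu)}-\frac{\ii\gamma}{\mu-\nu}\bigl(\e^{\ii(\mu,\nu)}-\e^{\ii(\nu,\mu)}\bigr), \]
with $\mu$ and $\nu$ interchanged if $\epsilon=-$.
\end{proof}

\section{Summary and conclusions} \label{sec:4}

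The recursion for the non-symmetric wavefunctions comes from solving a single initial value problem in the position $t$ of the added particle.
For $t$ below all the other positions, that particle contributes only the factor $\e^{\ii\mu t}$.
Each particle that it passes adds one exchange term to the equation, and the chains $t>x_{i_1}>\dots>x_{i_n}$ in the definition of $b^-_\mu$ record successive exchanges.
This gives \eqref{eqn:intro} for both signs, all real $\gamma$ and all complex spectral parameters, distinct or not.
The other $N$ Dunkl-type operators and the theory of joint eigenfunctions are not needed.

\appendix

\section{Coxeter relations for the $s_j^\gamma$} \label{sec:A}

For completeness we verify the classical fact \cite{EmsizOS,Gutkin1982} that the operators $T_j=s_j^\gamma$ represent $S_N$.
For $|j-k|>1$, the operators $T_j$ and $T_k$ act on disjoint pairs of variables and commute by Fubini's theorem.
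Also, $T_j$ commutes with $\partial_j+\partial_{j+1}$ and with $\partial_k$ for $k\ne j,j+1$. Together with \eqref{eqn:cross} this gives
\[ \partial_jT_j=T_j\partial_{j+1}+\gamma,\qquad\partial_{j+1}T_j=T_j\partial_j-\gamma . \]

Let $D$ be a difference of two words in the $T_j$. Since $(T_jf)(\bm0)=f(\bm0)$, we have $(Df)(\bm0)=0$ for all $f$.
Suppose that $\partial_kD=D\partial_{\sigma(k)}$ for all $k$ and some $\sigma\in S_N$.
Then $D$ kills every polynomial $f$: by induction on the degree, $Df$ has zero gradient, and it vanishes at $\bm0$. By the Weierstrass theorem, $D=0$.

This applies to $D=T_j^2-1$ with $\sigma=1$, because $\partial_jT_j^2=T_j\partial_{j+1}T_j+\gamma T_j=T_j^2\partial_j$. Hence $T_j^2=1$.
Next let $W$ be either $T_jT_{j+1}T_j$ or $T_{j+1}T_jT_{j+1}$. In both cases the relations above give
\[ \partial_jW=W\partial_{j+2}+\gamma(1+T_{j+1}T_j),\qquad\partial_{j+2}W=W\partial_j-\gamma(1+T_jT_{j+1}), \]
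and $W$ commutes with $\partial_j+\partial_{j+1}+\partial_{j+2}$ and with $\partial_k$ for $k\ne j,j+1,j+2$.
So the difference of the two words satisfies the hypothesis with $\sigma=s_{j\,j+2}$, and the braid relation follows.

\end{document}
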